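# A short proof of the theorem on measurable events indexed by words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dodos, Kanellopoulos and Tyros proved that events of probability at least $\varepsilon$, indexed by a large Carlson–Simpson tree, are correlated on a large subtree: the probability that any $n$ of them occur has a positive lower bound independent of the dimension of the subtree. Their proof uses the density Carlson–Simpson theorem and a Ramsey theory of types of finite sets of words. We give a short proof that uses neither. The only combinatorial result we quote is the Graham–Rothschild colouring theorem. Our lower bound is also independent of the size of the alphabet.

## 1. Introduction

Let $[k]^*$ be the set of finite words over $[k]=\{1,\dots,k\}$. Write $\varnothing$ for the empty word and $T_m$ for the set of words of length at most $m$. A *left variable word* is a word $w$ over $[k]\cup\{x\}$ that begins with $x$. Substituting $a$ for every $x$ gives the word $w(a)$.

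An *embedding* is a map $W:[k]^*\to[k]^*$ of the form
$$W(a_1\dots a_n)=w_0\,w_1(a_1)\cdots w_n(a_n)\qquad(n\ge0),$$
where $w_0\in[k]^*$ and $w_1,w_2,\dots$ are left variable words. We write $W=\langle w_0;w_1,\dots,w_r\rangle$ if $w_i=x$ for all $i>r$. For example, $\langle s\rangle$ is the map $t\mapsto st$. Embeddings are injective, and a composition of embeddings is an embedding.

The *Carlson–Simpson trees* of dimension $m$ are the sets $W(T_m)$. A *line* is such a tree of dimension one, that is, a set $\{c,cw(1),\dots,cw(k)\}$ with $w$ a left variable word.

**Theorem 1.** *For every $0<\varepsilon\le1$ there are constants $\theta(\varepsilon,n)>0$, $n\ge1$, with the following property. For all $k\ge2$ and $m\ge1$ there is an integer $\mathrm{Cor}(k,\varepsilon,m)$ such that, if $T\subseteq[k]^*$ is a Carlson–Simpson tree of dimension at least $\mathrm{Cor}(k,\varepsilon,m)$ and $(A_t)_{t\in T}$ are events in a probability space $(\Omega,\Sigma,\mu)$ with $\mu(A_t)\ge\varepsilon$, then some Carlson–Simpson tree $S\subseteq T$ of dimension $m$ satisfies*
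$$\mu\Big(\bigcap_{t\in F}A_t\Big)\ge\theta(\varepsilon,|F|)\qquad\text{for every nonempty }F\subseteq S.$$

### Previous work

Theorem 1, with constants that also depend on $k$, is the main theorem of Dodos, Kanellopoulos and Tyros [6, Theorem 1.2]. Theirs is the only proof known to me. It has three parts:

- the density Carlson–Simpson theorem, quoted from their 68-page paper [5];
- partition theorems for words, "flat sets" and "basic sets" of a given type, derived from the Graham–Rothschild theorem;
- correlation estimates for basic sets, and an embedding of arbitrary finite sets into basic sets.

Theorem 1 implies the density Hales–Jewett theorem of Furstenberg and Katznelson [8]. That theorem has several later proofs [2, 4, 7, 10], and a recent preprint [12] announces primitive recursive bounds for it. These proofs concern words of a single length and do not give Theorem 1.

### What is new

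1. **No density theorem is assumed.** Section 3 proves the case of a single line directly. The main new step is Lemma 6, in which one extremal choice replaces the tiling stage of a density increment argument.
2. **No theory of types is needed.** Section 4 passes from lines to arbitrary finite sets by one induction on their cardinality.
3. **The constants $\theta(\varepsilon,n)$ do not depend on $k$.**

The proof uses compactness, so, unlike [6], it does not by itself give numerical bounds. The final remark explains how to recover explicit values of $\theta$.

Several ideas are borrowed. The passage to stationary processes comes from [8]. Insensitive sets are due to Shelah [11]. Section 3 follows the strategy of Polymath [10], which builds on Ajtai and Szemerédi [1]; see also [4, 5]. The extremal coupling with an insensitive process is in the spirit of Austin's sated laws [2]. The cutting of variable words in Lemma 2 follows [5, §4]. The pair estimate and the map $\Phi$ in Section 4 are adapted from [6, §7].

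### The quoted result

A *$d$-variable word* is a word over $[k]\cup\{x_1,\dots,x_d\}$ in which every $x_i$ occurs, and all occurrences of $x_i$ precede all occurrences of $x_{i+1}$. If $z$ is an $m$-variable word and $y$ is a word of length $m$, then $z(y)$ is obtained by substituting the $i$-th letter of $y$ for $x_i$, for each $i$.

**Graham–Rothschild theorem** ([9]; for this form see [5, Theorem 2.1], and for background [3]). *Let $k\ge2$ and $m\ge d\ge1$. For every finite colouring of the $d$-variable words there is an $m$-variable word $z$ such that all the words $z(y)$, with $y$ a $d$-variable word of length $m$, have the same colour.*

## 2. Stationary processes

Fix $k\ge2$. A *process* is a random function $X:[k]^*\to K$, written $t\mapsto X_t$, where $K$ is a finite set. For fixed $K$, the laws of processes form a compact metrizable space under convergence of finite-dimensional distributions.

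A process $X$ is *stationary* if $X\circ W$ has the same law as $X$ for every embedding $W$. A set of laws is *invariant* if, whenever it contains the law of $X$, it contains the law of every $X\circ W$.

**Lemma 2.** *Every nonempty closed invariant set $\mathcal P$ of laws contains the law of a stationary process.*

*Proof.* Consider the conditions
$$|\mathbb P(Y\circ V\in E)-\mathbb P(Y\in E)|\le\gamma, \tag{1}$$
where $V$ is an embedding, $E$ depends on finitely many coordinates, and $\gamma>0$. Each is a closed condition on the law of $Y$, and together they say that $Y$ is stationary. By compactness it suffices to satisfy finitely many of them within $\mathcal P$. So we may fix $\gamma$ and $d\le m$, and consider only sets $E$ depending on the coordinates in $T_d$ and embeddings $V$ with $V(T_d)\subseteq T_m$.

Cutting an $(r+1)$-variable word $z$ just before the first occurrence of each variable writes it as
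$$z=w_0\,w_1(x_1)\cdots w_{r+1}(x_{r+1}),$$
with $w_1,\dots,w_{r+1}$ left variable words. Put $W_z=\langle w_0;w_1,\dots,w_r\rangle$.

Take $X$ with law in $\mathcal P$. Colour each $(d+1)$-variable word $y$ by the finite list of probabilities $\mathbb P(X\circ W_y\in E)$, rounded down to multiples of $\gamma$. Let $z$ be an $(m+1)$-variable word given by the Graham–Rothschild theorem, and put $Y=X\circ W_z$. Its law lies in $\mathcal P$.

Let $V$ be as above, with defining words $v_0,v_1,\dots$. The word $v_0v_1(x_1)\cdots v_d(x_d)$ has length at most $m$. Append copies of $x_{d+1}$ to get a $(d+1)$-variable word $y$ of length $m+1$. Then $W_{z(y)}=W_z\circ V$ on $T_d$. Hence the rounded value of $\mathbb P(Y\circ V\in E)$ is the same for all these $V$. The identity is one of them, so (1) holds. ∎

A *family* is a nonempty closed set $\mathcal X\subseteq K^{[k]^*}$ such that $\xi\circ W\in\mathcal X$ for all $\xi\in\mathcal X$ and all embeddings $W$. A product of families is a family, with values in the product set. A *process in $\mathcal X$* is a process that lies in $\mathcal X$ almost surely. For $\varphi:K\to\mathbb R$ define
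$$\operatorname{val}(\mathcal X,\varphi)=\sup_X\ \inf_{t\in[k]^*}\mathbb E\,\varphi(X_t).$$
The supremum is over **all** processes in $\mathcal X$, stationary or not.

**Corollary 3.**

(a) *Some stationary process $X$ in $\mathcal X$ has $\mathbb E\,\varphi(X_t)=\operatorname{val}(\mathcal X,\varphi)$ for all $t$.*

(b) *If for every $m$ some process $X$ in $\mathcal X$ has $\mathbb E\,\varphi(X_t)\ge\gamma$ for all $t\in T_m$, then $\operatorname{val}(\mathcal X,\varphi)\ge\gamma$.*

*Proof.* The laws of processes in $\mathcal X$ form a closed set, and each $\mathbb E\,\varphi(X_t)$ is a continuous function of the law. Taking a limit point proves (b).

In the same way, some process in $\mathcal X$ has $\mathbb E\,\varphi(X_t)\ge\operatorname{val}(\mathcal X,\varphi)$ for all $t$. The laws of such processes form a closed invariant set, so Lemma 2 gives a stationary one. Stationarity under $\langle t\rangle$ shows that $\mathbb E\,\varphi(X_t)$ does not depend on $t$, and (a) follows. ∎

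## 3. Lines

From now on we identify events with their indicator functions. For a finite set $F$ of words we write $A[F]=\prod_{t\in F}A_t$.

**Theorem 4.** *For all $k\ge1$ and $0<\varepsilon\le1$ there is $\eta(k,\varepsilon)\in(0,\varepsilon]$ with the following property. If $(A_t)_{t\in[k]^*}$ are events of probability at least $\varepsilon$, then $\mathbb E\,A[L]\ge\eta(k,\varepsilon)$ for some line $L$. One can take $\eta(1,\varepsilon)=\varepsilon^2/2$.*

The proof is by induction on $k$ and occupies this section.

For $k=1$, any two distinct words form a line. Take $N\ge2/\varepsilon^2$ words, and let $Z$ be the sum of their indicators $A_t$. Then
$$\sum_{s\ne t}\mathbb E\,A_sA_t=\mathbb E Z^2-\mathbb E Z\ge\varepsilon^2N^2-N\ge\varepsilon^2N^2/2,$$
so some term is at least $\varepsilon^2/2$.

Now let $k\ge2$ and assume Theorem 4 for $k-1$. For $a\in[k-1]$, call a function $D:[k]^*\to\{0,1\}$ *$a$-insensitive* if changing a letter $k$ of a word into $a$ never changes its value. These functions form a family $\mathcal I_a$, which is closed under $D\mapsto1-D$.

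**Lemma 5.** *If $D$ is a stationary process in $\mathcal I_a$ with $\mathbb E D_\varnothing>0$, then $\mathbb E\,D[T_m]>0$ for every $m$.*

*Proof.* The case $m=0$ is the hypothesis. Suppose $\mathbb E\,D[T_m]>0$. By stationarity, the events $B_u=D[uT_m]$ all have this same probability. Apply Theorem 4 to $(B_u)_{u\in[k-1]^*}$. We get a word $c$ and a left variable word $w$ such that, with positive probability,
$$B_c=B_{cw(1)}=\dots=B_{cw(k-1)}=1.$$
Insensitivity gives $B_{cw(k)}=B_{cw(a)}$. So on this event $D$ equals $1$ on the whole image of $T_{m+1}$ under $\langle c;w\rangle$. By stationarity, $\mathbb E\,D[T_{m+1}]>0$. ∎

The next lemma says that multiplying by an insensitive function cannot create a positive value. For $\varphi:K\to\mathbb R$, define $\hat\varphi:K\times\{0,1\}\to\mathbb R$ by $\hat\varphi(s,b)=\varphi(s)\,b$.

**Lemma 6.** *Let $\mathcal X$ be a family and $a\in[k-1]$. If $\operatorname{val}(\mathcal X,\varphi)\le0$, then $\operatorname{val}(\mathcal X\times\mathcal I_a,\hat\varphi)\le0$.*

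*Proof.* Suppose that $\operatorname{val}(\mathcal X\times\mathcal I_a,\hat\varphi)>\gamma>0$, and put $\psi=\varphi-\gamma$. Since $\hat\psi\ge\hat\varphi-\gamma$, we have
$$Q:=\operatorname{val}(\mathcal X\times\mathcal I_a,\hat\psi)>0.$$
By Corollary 3(a) there is a stationary process $(X,D)$ in $\mathcal X\times\mathcal I_a$ with $\mathbb E\,\psi(X_t)D_t=Q$ for all $t$. In particular $\mathbb E D_\varnothing>0$.

Fix $m$ and put $R=D[T_m]$. By Lemma 5, $\mathbb P(R=1)>0$. We claim that
$$\mathbb E\,\psi(X_v)R\ge0\qquad\text{for every }v\in T_m. \tag{2}$$
The idea is that otherwise we could exceed $Q$ by deleting copies of the event $R$ from $D$.

Fix $v\in T_m$ and let $\ell=|v|$. For $u\in[k]^*$, let $J_u$ be the map that inserts $u$ after the first $\ell$ letters of a word and leaves words shorter than $\ell$ unchanged. This is an embedding. It is $\langle u\rangle$ if $\ell=0$, and otherwise it is $\langle\varnothing;x,\dots,x,xu\rangle$ with $xu$ as the $\ell$-th variable word. Note that $J_u(v)=vu$. Define
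$$X'_u=X_{vu},\qquad D'_u=D_{vu}-\prod_{t\in T_m}D_{J_u(t)}.$$

The process $X'=X\circ\langle v\rangle$ is in $\mathcal X$. The process $D'$ takes values in $\{0,1\}$, because $D_{vu}$ is a factor of the product. Changing a letter $k$ of $u$ into $a$ either leaves $J_u(t)$ unchanged or changes one of its letters $k$ into $a$. Hence $D'$ is in $\mathcal I_a$.

For each $u$, stationarity under $J_u$ shows that $(X'_u,D'_u)$ has the same distribution as $(X_v,D_v-R)$. The definition of $Q$ therefore gives
$$Q\ \ge\ \inf_u\mathbb E\,\psi(X'_u)D'_u\ =\ Q-\mathbb E\,\psi(X_v)R,$$
which proves (2).

Conditioned on $R=1$, the process $X$ is still in $\mathcal X$, and (2) says that
$$\mathbb E\big(\varphi(X_v)\mid R=1\big)\ge\gamma\qquad\text{for all }v\in T_m.$$
Since $m$ was arbitrary, Corollary 3(b) gives $\operatorname{val}(\mathcal X,\varphi)\ge\gamma$, a contradiction. ∎

*End of the proof of Theorem 4.* Let $\mathcal F$ be the family of functions $A:[k]^*\to\{0,1\}$ such that $A[L]=0$ for every line $L$. Put $\delta=\operatorname{val}(\mathcal F,\mathrm{id})$.

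It suffices to show that $\delta=0$. Indeed, suppose that no $\eta(k,\varepsilon)$ exists. Then for each $j$ there is a process with $\mathbb EA_t\ge\varepsilon$ for all $t$ and $\mathbb E\,A[L]\le1/j$ for all lines $L$. There are countably many lines, so a limit point of their laws is the law of a process in $\mathcal F$. This gives $\delta\ge\varepsilon$.

The function $s\mapsto s-\delta$ has value $0$ on $\mathcal F$. Applying Lemma 6 successively for $a=1,\dots,k-1$ gives
$$\inf_u\ \mathbb E\,(B_u-\delta)\,D^1_u\cdots D^{k-1}_u\le0 \tag{3}$$
for every process $(B,D^1,\dots,D^{k-1})$ in $\mathcal F\times\mathcal I_1\times\dots\times\mathcal I_{k-1}$.

By Corollary 3(a), take a stationary process $A$ in $\mathcal F$ with $\mathbb EA_t=\delta$ for all $t$. For $u\in[k]^*$, let $w_u$ be the left variable word obtained from the word $ku$ by replacing every letter $k$ with $x$. Put
$$B_u=A_{w_u(k)}=A_{ku},\qquad C^a_u=A_\varnothing A_{w_u(a)}\quad(a\in[k-1]).$$
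Then $B=A\circ\langle k\rangle$ is in $\mathcal F$. Also $C^a$ is in $\mathcal I_a$, since changing a letter $k$ of $u$ into $a$ does not change $w_u(a)$. By stationarity under $\langle\varnothing;w_u\rangle$, the vector $(B_u,C^1_u,\dots,C^{k-1}_u)$ has, for every $u$, the distribution of
$$(A_k,\ A_\varnothing A_1,\ \dots,\ A_\varnothing A_{k-1}).$$

Apply (3) to each of the $2^{k-1}$ choices $D^a\in\{C^a,1-C^a\}$. The resulting expectations do not depend on $u$, so each is at most $0$. Their sum is $\mathbb E(A_k-\delta)=0$, so all of them vanish. The choice $D^a=C^a$ for all $a$ gives
$$\delta\cdot\mathbb E\,A_\varnothing A_1\cdots A_{k-1}=\mathbb E\,A_\varnothing A_1\cdots A_k=0,$$
where the last equality holds because $A$ is in $\mathcal F$.

If $\delta>0$, then Theorem 4 applied to $(A_t)_{t\in[k-1]^*}$, together with stationarity, gives $\mathbb E\,A_\varnothing A_1\cdots A_{k-1}>0$. This contradicts the last display. Hence $\delta=0$. ∎

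## 4. Arbitrary finite sets

Given $0<\varepsilon\le1$, define a decreasing sequence of positive numbers by
$$\theta_0=\varepsilon,\qquad\theta_n=\eta\big(n,\ \theta_{n-1}^2/2\big). \tag{4}$$

**Proposition 7.** *Let $k\ge2$, and let $A$ be a stationary $\{0,1\}$-valued process on $[k]^*$ with $\mathbb EA_\varnothing\ge\varepsilon$. If $F$ is a set of at most $n$ nonempty words, then $\mathbb E\,A_\varnothing A[F]\ge\theta_n$. In particular, $\mathbb E\,A[F]\ge\theta_{|F|}$ for every finite $F\subseteq[k]^*$.*

*Proof.* We use induction on $n$. The case $n=0$ is the hypothesis. Since $(\theta_n)$ decreases, we may assume that $F=\{f_1,\dots,f_n\}$ with $n\ge1$.

Let $\ell\ge1$ be the least length of a word in $F$, and write $f_i=h_ig_i$ with $|h_i|=\ell$. The set $G=\{g_1,\dots,g_n\}$ consists of the empty word and at most $n-1$ other words. So, by stationarity and induction, the events $B_s=A[sG]$ satisfy
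$$B_s\le A_s,\qquad\mathbb EB_s=\mathbb E\,A[G]\ge\theta_{n-1}.$$

*Step 1: a pair estimate.* We show that
$$\mathbb E\,A_sB_{st}\ge\theta_{n-1}^2/2\qquad\text{for all }s,t\in[k]^*. \tag{5}$$
If $t$ is empty, the left side is $\mathbb EB_s\ge\theta_{n-1}$. Otherwise write $t=at'$ with $a\in[k]$. Stationarity under $\langle s;xt'\rangle$ gives $\mathbb E\,A_sB_{st}=\mathbb E\,A_\varnothing B_a$, which depends only on $a$. Let $a^i$ denote the word of $i$ letters $a$. The one-letter case of Theorem 4 gives $i<j$ such that
$$\theta_{n-1}^2/2\le\mathbb E\,B_{a^i}B_{a^j}\le\mathbb E\,A_{a^i}B_{a^j}=\mathbb E\,A_\varnothing B_a.$$
This proves (5).

*Step 2: a line over the alphabet $[n]$.* For $1\le j\le\ell$, let $\pi_j$ send $i\in[n]$ to the $j$-th letter of $h_i$, and let it fix $x$. Extend $\pi_j$ to words letter by letter. For $u\in[n]^*$ put
$$\Phi(u)=\pi_1(u)\pi_2(u)\cdots\pi_\ell(u),\qquad C_u=A_{\pi_1(u)}B_{\Phi(u)}.$$
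By (5), $\mathbb EC_u\ge\theta_{n-1}^2/2$ for all $u$. Theorem 4 for the alphabet $[n]$ gives a word $c$ and a left variable word $w$ over $[n]$ such that
$$\mathbb E\,C_c\,C_{cw(1)}\cdots C_{cw(n)}\ge\theta_n. \tag{6}$$

Each $\pi_j(w)$ begins with $x$, so
$$W=\big\langle\,\pi_1(c);\ \pi_1(w)\pi_2(c),\ \dots,\ \pi_{\ell-1}(w)\pi_\ell(c),\ \pi_\ell(w)\,\big\rangle$$
is an embedding of $[k]^*$. (For $\ell=1$ it is $\langle\pi_1(c);\pi_1(w)\rangle$.) Substituting the $j$-th letter of $h_i$ for $x$ in $\pi_j(w)$ gives $\pi_j(w(i))$. Therefore
$$W(\varnothing)=\pi_1(c),\qquad W(f_i)=\Phi(cw(i))\,g_i.$$
It follows that $A_{W(\varnothing)}\ge C_c$ and $A_{W(f_i)}\ge C_{cw(i)}$ for each $i$. By stationarity and (6),
$$\mathbb E\,A_\varnothing A[F]=\mathbb E\,A_{W(\varnothing)}A[W(F)]\ge\theta_n.\qquad∎$$

## 5. Proof of Theorem 1

Put $\theta(\varepsilon,n)=\theta_n/2$, with $\theta_n$ as in (4). Suppose that the conclusion fails for some $k$ and $m$. Then for arbitrarily large $N$ there is a counterexample $(A_t)$ on a tree $U(T_N)$, where $U$ is an embedding. Define $X_t=A_{U(t)}$ for $t\in T_N$, and $X_t=1$ for longer words. Then
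$$\mathbb EX_t\ge\varepsilon\qquad\text{for all }t. \tag{7}$$

If $W$ is an embedding with $W(T_m)\subseteq T_N$, then $U(W(T_m))$ is an $m$-dimensional subtree of $U(T_N)$. The conclusion fails on this subtree, so
$$\min_F\Big(\mathbb E\,X[W(F)]-\theta_{|F|}/2\Big)\le0, \tag{8}$$
where $F$ ranges over the nonempty subsets of $T_m$.

For each fixed $W$, condition (8) is closed and holds once $N$ is large enough. So a limit point of the laws of these processes, as $N\to\infty$, satisfies (7) and satisfies (8) for every $W$. The laws with these properties thus form a nonempty closed invariant set. By Lemma 2 it contains the law of a stationary process. For that process, (8) with $W$ the identity contradicts Proposition 7. ∎

**Remark on constants.** Sections 4 and 5 use Theorem 4 only through its statement, so any valid $\eta$ may be inserted in (4). In particular, the explicit values of $\eta$ that follow from the quantitative theorem of [5] (see [6, §2.6]) give explicit constants $\theta(\varepsilon,n)$, independent of $k$. No numerical bound for $\mathrm{Cor}(k,\varepsilon,m)$ is claimed here.
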